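\documentclass[10pt]{article}
\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\partial_\varepsilon}
\newcommand{\nab}{\nabla}
\newcommand{\BF}{\bar F}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{\bf A Short Proof of the Low Mach Number Limit for Non-isentropic Inviscid Elastodynamics with General Initial Data}
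\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of J.~Wang and J.~Zhang on non-isentropic neo-Hookean elastodynamics in the 3D half-space with general initial data: the solutions are bounded in $H^3$ uniformly in the Mach number $\eps\in(0,1]$, and they converge to a solution of the inhomogeneous incompressible system as $\eps\to0$. The proof rests on two observations. First, the equations express the divergences and the pressure gradient through tangential vector fields carrying a factor $\eps$, and such fields can be commuted directly with the first-order system. No wave equation for the pressure is needed. Second, the acoustic operator can be frozen on time intervals of length $O(\eps)$. The decay of sound waves then follows from Wiener's lemma and the absence of nonzero eigenvalues, which we derive from one differential inequality. This replaces the wave-packet transform, the microlocal defect measures and the appeal to unique continuation theorems.
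\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Om=\{x\in\R^3:x_3<0\}$ and $\Sigma=\{x_3=0\}$. A compressible inviscid neo-Hookean medium filling $\Om$ obeys
\begin{equation}\label{physical}
\begin{cases}
D_t\rho+\rho\nab\cdot u=0,\qquad D_tS=0,\\
\rho D_tu+\eps^{-2}\nab p=\rho\sum_{j=1}^3\dot F_j\cdot\nab\dot F_j,\\
D_t\dot F_j=\dot F_j\cdot\nab u,\qquad \nab\cdot(\rho\dot F_j)=0,\qquad j=1,2,3.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$, the entropy $S$ and the columns $\dot F_j$ of the deformation tensor. We write $D_t=\p_t+u\cdot\nab$, and $\eps$ is the Mach number. The density is a smooth function $\rho(p,S)$ with $\rho>0$ and $\p_p\rho>0$.

Fix constant vectors $\BF_j$ tangent to $\Sigma$, and put
\[
p=1+\eps q,\qquad \dot F_j=F_j+\BF_j,\qquad X_j=(F_j+\BF_j)\cdot\nab,\qquad a=\frac{\p_p\rho}{\rho},\qquad b=\frac{\p_S\rho}{\rho}.
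\]
From now on $\rho,a,b$ are regarded as functions of $(\eps q,S)$. With a solid wall at $\Sigma$, the problem becomes
\begin{equation}\label{system}
\begin{cases}
aD_tq+\eps^{-1}\nab\cdot u=0&\text{in }[0,T]\times\Om,\\
\rho D_tu+\eps^{-1}\nab q=\rho\sum_jX_jF_j&\text{in }[0,T]\times\Om,\\
D_tF_j=X_ju,\qquad D_tS=0&\text{in }[0,T]\times\Om,\\
\nab\cdot(\rho(F_j+\BF_j))=0&\text{in }[0,T]\times\Om,\\
u_3=F_{3j}=0&\text{on }[0,T]\times\Sigma,\\
(q,u,F_j,S)|_{t=0}=(q_0,u_0,F_{j,0},S_0).
\end{cases}
\end{equation}
The fourth line and the condition $F_{3j}|_\Sigma=0$ are constraints, which the evolution preserves \cite{Trakhinin}. We call the data \emph{admissible} if they lie in $H^3(\Om)$ and satisfy these constraints together with the compatibility conditions
\begin{equation}\label{compat}
\p_t^ku_3|_{t=0}=0\quad\text{on }\Sigma,\qquad k=0,1,2.
\end{equation}
Time derivatives at $t=0$ are computed from the equations. The data may depend on $\eps$.

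\subsection{An overview of earlier work}

The rigorous theory of the incompressible limit for well-prepared data goes back to Klainerman--Majda \cite{KM} and, for non-isentropic flow in a bounded domain, to Schochet \cite{Schochet86}. For general data, $\nab\cdot u_0$ and $\nab q_0$ are of size one and the solution carries fast sound waves. In the isentropic case their dispersion was used by Ukai \cite{Ukai}, Isozaki \cite{Isozaki} and Iguchi \cite{Iguchi}. When the entropy varies, the acoustic operator has coefficients depending on space and time. M\'etivier--Schochet \cite{MS} treated this case for the Euler equations in the whole space, by means of an entropy-weighted vorticity and operator-valued microlocal defect measures. Alazard \cite{Alazard} extended their method to domains with boundary.

For elastodynamics we mention \cite{Schochet85,ST,Wang22,JW}, the isentropic results with a wall \cite{LX,JWX}, and the free-boundary result \cite{Zhang}. Problem \eqref{system} with general data was solved by Wang--Zhang \cite{WZ}, and Theorems \ref{thm uniform} and \ref{thm limit} below are their results. They observed that $X_jS$ is transported, which closes the vorticity estimate. To avoid using the smallness of $\eps$, they control the divergences and the pressure through a wave equation for $q$, three families of differentiated wave energies, and a series of elliptic and remainder estimates. For the convergence they follow \cite{MS,Alazard}.

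Our purpose is to give a simpler proof. We retain the entropy and vorticity estimates of \cite{WZ}, the div-curl induction of \cite{Schochet86,MS,Alazard}, and the recovery of the limit velocity from the projected momentum as in \cite{MS}. We replace the two long steps, namely the analysis of the wave equation and the proof of acoustic decay. Section \ref{sect strategy} explains the replacements and the origin of the ideas in them.

\subsection{The main theorems}

Write $\|\cdot\|_s$ for the norm of $H^s(\Om)$ and $\|f\|_{s,\eps}^2=\sum_{k=0}^s\|(\eps\p_t)^kf\|_{s-k}^2$. We use the same energy as \cite{WZ}:
\begin{equation}\label{energy}
E(t)=\|(q,u,S)\|_{3,\eps}^2+\sum_{j=1}^3\|(F_j,X_jS)\|_{3,\eps}^2 .
\end{equation}

\begin{thm}[\textbf{Uniform estimate}]\label{thm uniform}
For every $M>0$ there are $T,C>0$ with the following property. If $0<\eps\le1$ and the data are admissible with $E(0)\le M$, then \eqref{system} has a unique solution in $\bigcap_{k=0}^3C^k([0,T];H^{3-k}(\Om))$, and
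\begin{equation}\label{uniform}
\sup_{0\le t\le T}E(t)\le CE(0).
\end{equation}
\end{thm}

With $\varrho=\rho(0,S^0)$, $D_t^0=\p_t+u^0\cdot\nab$ and $X_j^0=(F_j^0+\BF_j)\cdot\nab$, the limit system is
\begin{equation}\label{limit system}
\begin{cases}
\varrho D_t^0u^0+\nab\pi=\varrho\sum_jX_j^0F_j^0&\text{in }[0,T]\times\Om,\\
D_t^0F_j^0=X_j^0u^0,\qquad D_t^0S^0=D_t^0\varrho=0&\text{in }[0,T]\times\Om,\\
\nab\cdot u^0=\nab\cdot(\varrho(F_j^0+\BF_j))=0&\text{in }[0,T]\times\Om,\\
u_3^0=F_{3j}^0=0&\text{on }[0,T]\times\Sigma.
\end{cases}
\end{equation}

\begin{thm}[\textbf{Incompressible limit}]\label{thm limit}
In the setting of Theorem \ref{thm uniform}, suppose that $(u_0,F_{j,0},S_0)\to(u_0^0,F_{j,0}^0,S_0^0)$ in $H^3(\Om)$ as $\eps\to0$, and that for some $N_0,\sigma>0$
\begin{equation}\label{decay}
|S_0^0(x)|+|\nab S_0^0(x)|\le N_0(1+|x|)^{-1-\sigma}.
\end{equation}
Then, for every $\delta>0$,
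\begin{align*}
(q,u,F_j,S)&\to(0,u^0,F_j^0,S^0)&&\text{weakly-* in }L^\infty([0,T];H^3(\Om)),\\
(F_j,S)&\to(F_j^0,S^0)&&\text{in }C([0,T];H^{3-\delta}_\loc(\Om)),\\
(q,u)&\to(0,u^0)&&\text{in }L^2([0,T];H^{3-\delta}_\loc(\Om)).
\end{align*}
The limit is the unique solution of \eqref{limit system} with $(u^0,F_j^0,S^0)\in C([0,T];H^3(\Om))$, $\nab\pi\in C([0,T];H^2(\Om))$ and initial value $(w_0,F_{j,0}^0,S_0^0)$. Here $w_0\in H^3(\Om)$ is the unique solution of
\begin{equation}\label{w0}
\nab\cdot w_0=0,\qquad \nab\times\big(\rho(0,S_0^0)(w_0-u_0^0)\big)=0,\qquad w_{03}|_\Sigma=0.
\end{equation}
\end{thm}

\begin{rmk}[Comparison of hypotheses]
In \cite{WZ} it is assumed that $|S_0|\le N_0|x|^{-1-\sigma}$ and $|\nab S_0|\le N_0|x|^{-2-\sigma}$. Since $H^3\subset W^{1,\infty}$, this implies \eqref{decay} with another constant. The assumption $S_0\in H^4$ made there serves only to make $E(0)$ finite. The limit data inherit their constraints from the approximating data.
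\end{rmk}

\begin{rmk}[The equation of state]
The constants depend on $M$, on $\BF_j$ and on the function $\rho$. If $1/\rho$, $1/a$, $\rho$ and the derivatives of $\rho$ are treated as bounded, every function $P$ in Section \ref{sect uniform} is a polynomial, and the proof gives $E(t)\le P(E(0))$ with $P$ independent of $M$.

Suppose $\rho$ is defined only on a neighborhood of the line $p=1$, as for $\rho=p^{1/\gamma}e^{-S/\gamma}$. The theorems then hold for data such that $(1+\eps q_0,S_0)$ takes values in a fixed compact rectangle of that neighborhood, which is automatic for $\eps\le\eps_0(M)$. To see this, extend $\rho$ from a slightly larger rectangle to $\R^2$. By \eqref{uniform}, $\p_t(\eps q,S)$ is uniformly bounded, so the solution stays in the larger rectangle for a uniform time.
\end{rmk}

\begin{rmk}[What is quoted]
As in \cite{WZ}, local well-posedness for each \emph{fixed} $\eps$ is taken from the classical theory (Lemma \ref{lem local}). It carries no uniformity in $\eps$. Apart from this we use only textbook facts: Sobolev and compactness theorems, the Helmholtz decomposition, the spectral theorem, and the linear theory of symmetric hyperbolic systems in $\R^3$. No lemma of \cite{WZ,MS,Alazard} is invoked.
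\end{rmk}

\subsection{Organization of the paper}
Section \ref{sect strategy} presents the two observations. Theorem \ref{thm uniform} is proved in Section \ref{sect uniform} and Theorem \ref{thm limit} in Section \ref{sect limit}. Appendix \ref{sect lemmas} collects the standard tools.

\subsection*{List of Notations}
\begin{itemize}
\item (Unknowns) $U=(q,u,F_1,F_2,F_3)$, $\Theta=(S,X_1S,X_2S,X_3S)$ and $V=(U,\Theta)$. Thus $E=\|V\|_{3,\eps}^2$.
\item (Derivatives) $\pe=(\eps\p_t,\p_1,\p_2,\p_3)$, so that $\|f\|_{s,\eps}^2=\sum_{|\alpha|\le s}\|\pe^\alpha f\|_0^2$.
\item (Constants) $C$ is a constant and $P$ a positive nondecreasing function. Both may change from line to line, and neither depends on $\eps\in(0,1]$.
\item (Spaces) $C_TH^s=C([0,T];H^s(\Om))$, and similarly $L^r_TH^s$. Convergence in $H^s_\loc$ means convergence in $H^s(\Om\cap\{|x|<R\})$ for every $R$.
\item (Leray projection) $\PP$ is the orthogonal projection onto $\HH=\{v\in L^2(\Om)^3:\nab\cdot v=0,\ v_3|_\Sigma=0\}$. The complement $\HH^\perp$ consists of the gradients that lie in $L^2$, that is, of the curl-free fields in $L^2$.
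\end{itemize}

\section{Difficulties and strategies}\label{sect strategy}

There are two difficulties. Commuting a spatial derivative with \eqref{system} produces terms such as $\nab S\,\p_tu$, of size $1/\eps$, so spatial derivatives must be recovered from divergences and curls. Moreover $(q,u)$ oscillates rapidly in time, so compactness alone does not give its strong convergence.

\subsection{Observation 1: Tangential fields with the weight $\eps$}

System \eqref{system} contains the identities
\begin{equation}\label{div identities}
\nab q=-\rho\,\eps D_tu+\rho\sum_j\eps X_jF_j,\qquad
\nab\cdot u=-a\,\eps D_tq,\qquad
\nab\cdot F_j=-a\,\eps X_jq-bX_jS .
\end{equation}
If only the powers of $\eps\p_t$ are estimated, the terms containing $\eps u\cdot\nab$ and $\eps X_j$ are errors of top order, and one needs a small $\eps$ to absorb them. Instead we estimate all products of the five fields
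\begin{equation}\label{fields}
Z\in\{\eps\p_t,\ \eps D_t,\ \eps X_1,\ \eps X_2,\ \eps X_3\}.
\end{equation}
They are tangent to the wall, so they preserve the boundary conditions. Their factor $\eps$ cancels the factor $1/\eps$ in every commutator, so the basic $L^2$ estimate for the first-order system controls them. Then \eqref{div identities} trades one spatial derivative for one $Z$, and nothing of top order is left to absorb.

The fields $D_t$ and $X_j$ are used in \cite{WZ} to differentiate the wave equation, and powers of $\eps D_t$ are applied to the MHD system by Ju--Wang--Zhang \cite{JWZ}. Our point is that the family \eqref{fields} makes the wave equation unnecessary.

\subsection{Observation 2: Freezing the acoustic operator}

On an interval $[t,t+K\eps]$ with $K$ fixed, the entropy hardly changes, while sound travels a distance of order $K$. Up to an error $o(1)$, the pair $(q,u)$ therefore evolves there by a fixed unitary group. If the generator has no nonzero eigenvalue, the acoustic part is locally small on average when $K$ is large. We let $\eps\to0$ first and $K\to\infty$ second. No uniformity in $t$ is needed, because dominated convergence takes care of the integral in $t$.

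The averaging step is Wiener's lemma, in the form underlying the RAGE theorem \cite[Theorem 5.8]{CFKS}. Feireisl and his coauthors have used that theorem for singular limits with time-independent acoustic operators; see \cite{FGN,DFN}. The absence of eigenvalues is a classical fact of the type proved by Kato \cite{Kato59}. The earlier proofs of the limit rely for it on the unique continuation theorem \cite[Theorem 17.2.8]{Hormander}. We give a direct argument, which combines spherical energies as in \cite{Kato59,RT} with logarithmic convexity in the spirit of \cite{AN,GL}.

\section{Uniform energy estimates}\label{sect uniform}

Fix $\eps\in(0,1]$ and let $(U,S)$ be the maximal solution given by Lemma \ref{lem local}. After multiplying the equations for $F_j$ by $\rho$, we can write the equations for $U$ as
\begin{equation}\label{L}
\LL U=0,\qquad \LL=A_0\p_t+\sum_{i=1}^3(A_i+\eps^{-1}L_i)\p_i,\qquad A_0=\operatorname{diag}(a,\rho,\dots,\rho).
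\end{equation}
All these matrices are symmetric. The $L_i$ are constant, with $\sum_iL_i\p_iU=(\nab\cdot u,\nab q,0,0,0)$. The $A_i$ are smooth functions of $(\eps,U,S)$, and $A_3=0$ on $\Sigma$.

Let $Z^I$ denote an ordered product of $|I|$ fields from \eqref{fields}. Put
\[
\rho_*=\rho(0,S),\qquad \omega_0=\nab\times(\rho_*u),\qquad \omega_j=\nab\times(\rho_*F_j),\qquad \omega=(\omega_0,\dots,\omega_3),
\]
and define
\begin{equation}\label{E1}
E_1(t)=\|\eps U\|_{2,\eps}^2+\|\Theta\|_{3,\eps}^2+\|\omega\|_{2,\eps}^2+\sum_{|I|\le3}\int_\Om A_0Z^IU\cdot Z^IU\dd x .
\end{equation}
We shall prove
\begin{equation}\label{three}
E_1\le P(E)E,\qquad \ddt E_1\le P(E)E,\qquad E\le P(E_1)E_1 .
\end{equation}

The symbol $\RR$ stands for any finite sum of terms
\[
h(\eps,V)\,\pe^{\alpha_1}V\cdots\pe^{\alpha_n}V,\qquad n\ge1,\quad |\alpha_i|\le3,\quad |\alpha_1|+\dots+|\alpha_n|\le4,
\]
where $h$ is smooth up to $\eps=0$ and components are not displayed. Factors of order at most one lie in $H^2\subset L^\infty$. Besides these, a term has either at most one factor, which lies in $L^2$, or two factors of order two, which lie in $H^1\subset L^4$. Hence
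\begin{equation}\label{remainder}
\|\RR\|_0^2\le P(E)E .
\end{equation}
Every function whose $L^2$ norm enters \eqref{E1} is of the form $\RR$. This proves the first inequality in \eqref{three}.

\subsection{Estimates of entropy and vorticity}

The treatment of $\Theta$ and $\omega$ in the next lemma is that of \cite{WZ}, written as an estimate for symmetric systems.

\begin{lem}\label{lem slow}
We have $\displaystyle\ddt\big(\|\eps U\|_{2,\eps}^2+\|\Theta\|_{3,\eps}^2+\|\omega\|_{2,\eps}^2\big)\le P(E)E$.
\end{lem}

\begin{proof}
For the first term, $\|\p_t(\eps U)\|_{2,\eps}\le\|U\|_{3,\eps}$.

Since $[D_t,X_j]=(D_tF_j-X_ju)\cdot\nab=0$, we have $D_t\Theta=0$. As $\Theta(0)\in H^3$, Lemma \ref{lem linear}(ii) and this equation show that $\p_t^k\Theta$ is continuous in time with values in $H^{3-k}$ for $k\le3$. In particular $E$ is finite and continuous. By the Leibniz rule,
\begin{equation}\label{entropy}
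D_t\pe^\alpha\Theta=\RR,\qquad|\alpha|\le3 .
\end{equation}

The function $g=(\rho-\rho_*)/(\eps\rho)=\rho^{-1}q\int_0^1\p_p\rho(s\eps q,S)\dd s$ is smooth in $(\eps,q,S)$. Multiplying the momentum equation by $\rho_*/\rho=1-\eps g$ and using $D_t\rho_*=0$, we get
\begin{equation}\label{momentum}
D_t(\rho_*u)=\rho_*\sum_jX_jF_j-\eps^{-1}\nab q+g\nab q .
\end{equation}
Consequently
\begin{equation}\label{weighted}
\begin{aligned}
D_t(\rho_*u)-\sum_jX_j(\rho_*F_j)&=-\eps^{-1}\nab q+g\nab q-\sum_j(X_j\rho_*)F_j,\\
D_t(\rho_*F_j)-X_j(\rho_*u)&=-(X_j\rho_*)u .
\end{aligned}
\end{equation}
Here $X_j\rho_*=\p_S\rho(0,S)X_jS$ is a smooth function of $V$. Taking the curl removes $\eps^{-1}\nab q$ and turns $g\nab q$ into $\nab g\times\nab q$. Thus
\begin{equation}\label{vorticity}
D_t\omega_0-\sum_jX_j\omega_j=f_0,\qquad D_t\omega_j-X_j\omega_0=f_j,
\end{equation}
where $f_0,\dots,f_3$ are sums of terms $h(\eps,V)\nab V$ and $h(\eps,V)\nab V\nab V$. For $|\alpha|\le2$, it follows that $\pe^\alpha\omega$ solves the same system with right-hand side $\RR$.

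Systems \eqref{entropy} and \eqref{vorticity} are symmetric, and the coefficient of $\p_3$ in each vanishes on $\Sigma$. The energy identity \eqref{identity} and the bound \eqref{remainder} finish the proof.
\end{proof}

\subsection{Tangential estimates}

\begin{lem}\label{lem tangential}
For $|I|\le3$ we have $\displaystyle\ddt\int_\Om A_0Z^IU\cdot Z^IU\dd x\le P(E)E$.
\end{lem}

\begin{proof}
Each field in \eqref{fields} is $Z=\eps Y$, where $Y=y_0\p_t+y\cdot\nab$ with $y_0\in\{0,1\}$ and $y\in\{0,u,F_j+\BF_j\}$. We compute
\[
[Z,\LL]=(YA_0)\,\eps\p_t+\sum_i(ZA_i)\p_i-A_0(\eps\p_ty)\cdot\nab-\sum_i(\eps A_i+L_i)(\p_iy)\cdot\nab .
\]
The only time derivative without a factor $\eps$ falls on $A_0$, and
\begin{equation}\label{dtA0}
\p_tA_0=(\p_pA_0)\,\eps\p_tq-(\p_SA_0)\,u\cdot\nab S .
\end{equation}
Hence $[Z,\LL]$ is a sum of operators $h(\eps,V)(\pe V)\pe$. Since $\LL U=0$, the function $\LL Z^IU$ is a sum of terms $Z^{I'}[\LL,Z]Z^{I''}U$ with $|I'|+|I''|\le2$. On expansion, every product has total order at most four and at least two differentiated factors. Therefore $\LL Z^IU=\RR$.

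For $|I|\le2$ we have $Z^Iu_3=Z^IF_{3j}=0$ on $\Sigma$, because the fields are tangential. The boundary flux $2\eps^{-1}Z^Iq\,Z^Iu_3$ thus vanishes, and integration by parts gives
\[
\ddt\int_\Om A_0Z^IU\cdot Z^IU\dd x=\int_\Om\Big(\big(\p_tA_0+\textstyle\sum_i\p_iA_i\big)Z^IU+2\LL Z^IU\Big)\cdot Z^IU\dd x .
\]
By Lemma \ref{lem top}, this identity also holds for $|I|=3$. Its right-hand side is at most $P(E)E$ by \eqref{remainder} and \eqref{dtA0}.
\end{proof}

\subsection{Control of spatial derivatives}

\begin{lem}\label{lem elliptic}
We have $E\le P(E_1)E_1$.
\end{lem}

\begin{proof}
Only $\|U\|_{3,\eps}$ has to be estimated. In this proof, $\lesssim$ allows a factor $P(E_1)$. Call a smooth function $c$ of $(\eps,\eps U,S)$ a \emph{coefficient}. The first two terms of \eqref{E1} give
\[
\|c\|_{L^\infty}+\|\pe c\|_{L^2\cap L^4}+\|\pe^2c\|_0\lesssim1 .
\]
In particular $\|A_0^{-1}\|_{L^\infty}\lesssim1$, so $\|Z^IU\|_0\lesssim\sqrt{E_1}$ for $|I|\le3$. Set
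\[
n_k=\sum_{|I|=k}\|Z^IU\|_{3-k},\qquad \ell=\sum_{k=0}^2\|(\eps\p_t)^kU\|_{\frac{11}4-k}.
\]
By the Sobolev embeddings, the lower-order norm $\ell$ controls $\|U\|_{2,\eps}$, $\|\pe U\|_{L^\infty}$ and $\|\pe^2U\|_{L^4}$.

Each $Z$ and each $\p_i$ is a sum of operators $c\,\pe$. Apply at most three such operators to $U$. Up to bounded factors, the terms in which a coefficient is differentiated are
\[
\pe c\,\pe U,\qquad \pe^2c\,\pe U,\qquad \pe c\,\pe c\,\pe U,\qquad \pe c\,\pe^2U,
\]
and their $L^2$ norms are $\lesssim\ell$. \emph{So, up to errors $\lesssim\ell$, we may reorder the operators and move coefficients in front of them.}

Let $\mathcal DU=(\nab q,\nab\cdot u,\nab\times u,\nab\cdot F_j,\nab\times F_j)$. By \eqref{div identities},
\begin{equation}\label{DU}
\mathcal DU=\sum_Zc_Z\,ZU+G,
\end{equation}
where the $c_Z$ are matrices of coefficients, and the nonzero entries of $G$ are
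\[
-bX_jS,\qquad \nab\times u=\rho_*^{-1}(\omega_0-\nab\rho_*\times u),\qquad \nab\times F_j=\rho_*^{-1}(\omega_j-\nab\rho_*\times F_j).
\]
We have $\|f_1f_2\|_{2,\eps}\le C\|f_1\|_{2,\eps}\|f_2\|_{2,\eps}$, and $\|cf\|_{s,\eps}\lesssim\|f\|_{s,\eps}$ for $s\le2$. Hence, for $|I|=k\le2$,
\[
\|Z^IG\|_{2-k}\lesssim\|G\|_{2,\eps}\lesssim\sqrt{E_1}+\ell .
\]
The vectors $Z^Iu$ and $Z^IF_j$ are tangent to $\Sigma$. Using Lemma \ref{lem divcurl}, exchanging $\mathcal D$ with $Z^I$ and inserting \eqref{DU}, we obtain
\[
n_k\lesssim\sqrt{E_1}+\sum_{|I|=k}\|\mathcal DZ^IU\|_{2-k}\lesssim n_{k+1}+\sqrt{E_1}+\ell,\qquad k=0,1,2 .
\]
Since $n_3\lesssim\sqrt{E_1}$ and $\eps\p_t$ is one of the fields, this gives
\[
\|U\|_{3,\eps}\le n_0+n_1+n_2+n_3\lesssim\sqrt{E_1}+\ell .
\]
Finally, interpolation between $L^2$ and $H^{3-k}$ gives $\ell\lesssim\|U\|_{3,\eps}^{11/12}(\sqrt{E_1})^{1/12}$, and Young's inequality yields $\|U\|_{3,\eps}\lesssim\sqrt{E_1}$.
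\end{proof}

\subsection{Closing the uniform estimates}

Lemmas \ref{lem slow}--\ref{lem elliptic} complete the proof of \eqref{three}. Therefore
\[
\ddt E_1\le P(E_1)E_1,\qquad E_1(0)\le P(M)E(0).
\]
By Gr\"onwall's inequality and continuity, there is $T=T(M)>0$ such that $E_1(t)\le2E_1(0)$ as long as $t\le T$ and the solution exists. For these $t$, the last inequality in \eqref{three} gives $E(t)\le CE(0)$ with $C=C(M)$. By Lemma \ref{lem local} the solution exists on all of $[0,T]$, and Theorem \ref{thm uniform} is proved.

\section{Incompressible limit}\label{sect limit}

Take any sequence $\eps\to0$. By \eqref{uniform} and the equations, $\p_t(F_j,S)$ is bounded in $L^\infty_TH^2$. By \eqref{momentum}, the projected momentum $m=\PP(\rho_*u)$ satisfies
\begin{equation}\label{m}
\p_tm=\PP\Big(\rho_*\sum_jX_jF_j-u\cdot\nab(\rho_*u)+g\nab q\Big),
\end{equation}
which is bounded in $L^\infty_TL^2$. The Arzel\`a--Ascoli theorem gives a subsequence along which
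\begin{equation}\label{slow limit}
(F_j,S)\to(F_j^0,S^0)\ \text{ in }C_TH^{3-\delta}_\loc\text{ for all }\delta>0,\qquad m(t)\rightharpoonup m^0(t)\ \text{ in }L^2\text{ for every }t .
\end{equation}
Here $(F_j^0,S^0)$ is bounded in $H^3$ and Lipschitz in time with values in $H^2$, and $m^0$ is Lipschitz with values in $\HH$.

We have $S(t,x)=S_0(\Psi(t,x))$, where the inverse flow $\Psi$ of $u$ satisfies $|\Psi-x|+|\nab\Psi|\le C$. Since $S_0\to S_0^0$ in $W^{1,\infty}$, \eqref{decay} gives $|S|+|\nab S|\le C(1+|x|)^{-1-\sigma}+o(1)$ uniformly in $(t,x)$. Together with \eqref{slow limit}, this implies
\begin{equation}\label{S limit}
|S^0|+|\nab S^0|\le C(1+|x|)^{-1-\sigma},\qquad S\to S^0\ \text{ uniformly on }[0,T]\times\Om .
\end{equation}

\subsection{Absence of eigenvalues}

\begin{lem}\label{lem eigen}
Let $k,\sigma>0$. If $\psi\in H^2(\R^3)$ is real and
\[
|\Delta\psi+k^2\psi|\le C(1+|x|)^{-1-\sigma}(|\psi|+|\nab\psi|),
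\]
then $\psi=0$.
\end{lem}

\begin{proof}
By scaling we may take $k=1$. In this proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb S^2)$, and a prime denotes $\p_r$.

\smallskip\noindent\textbf{Step 1: A differential inequality.}
Put $w(r,\theta)=r\psi(r\theta)$ and
\[
H=\|w\|^2,\qquad N=r^{-2}\|\nab_\theta w\|^2,\qquad e=N+\|w'\|^2+H,\qquad J=N-\|w'\|^2-H .
\]
Since $\psi\in H^2$, these functions and $H'$ are locally absolutely continuous on $(0,\infty)$, and $e\in L^1(1,\infty)$. Each of $H$, $|H'|$, $|J|$ is at most $e$. The hypothesis gives
\[
w''+r^{-2}\Delta_\theta w+w=f,\qquad \|f\|\le\eta\sqrt e,\qquad \eta(r)=Cr^{-1-\sigma}.
\]
Pairing this equation with $w'$ and with $w$, we find
\begin{equation}\label{spherical}
(rJ)'=-e-2r(f,w'),\qquad \tfrac12H''=2\|w'\|^2+J+(f,w)=e-2H+(f,w).
\end{equation}
Where $H>0$, set $y=H'/H$ and $z=w'-\frac y2w$. Then $z\perp w$, so $\|w'\|^2=\|z\|^2+\frac14y^2H$, and
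\[
Hy'=4\|z\|^2+2J+2(f,w),\qquad e=2\|z\|^2+J+(2+\tfrac12y^2)H .
\]
The second identity gives
\[
2|(f,w)|\le2\eta\sqrt{He}\le2\|z\|^2+|J|+\eta^2H+3\eta(1+|y|)H .
\]
Inserting this in the first, we obtain
\begin{equation}\label{ode}
y'\ge\frac{2J-|J|}{H}-\eta^2-3\eta(1+|y|)\qquad\text{where }H>0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: $\psi$ vanishes near infinity.}
Choose $R\ge1$ such that $r\eta\le\frac1{16}$ for $r\ge R$. For such $r$ we have $(rJ)'\le-e/2$. Since $e$ is integrable, $re(r)\to0$ along a sequence tending to infinity. Hence
\[
rJ(r)\ge\frac12\int_r^\infty e\ge\frac12\int_r^\infty|H'|\ge\frac12H(r),
\]
and \eqref{ode} gives $y'+3\eta|y|\ge1/(4r)$.

Suppose that $H(r_0)>0$ for some $r_0\ge R$, and let $[r_0,r_1)$ be the largest interval on which $H>0$. On it, $\gamma(r)=\exp(3\int_{r_0}^r\eta\operatorname{sgn}y)$ lies between two positive constants, and $(\gamma y)'\ge c/r$ with $c>0$. Thus $y=(\log H)'$ is bounded below, which forces $r_1=\infty$. But then $y\to+\infty$, contradicting the integrability of $H$. So $H=0$ on $[R,\infty)$.

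\smallskip\noindent\textbf{Step 3: $\psi$ vanishes everywhere.}
Otherwise $R_*=\sup\{r:H(r)>0\}$ lies in $(0,\infty)$, and $w$, $H'$, $J$ vanish at $R_*$. On $[R_*/2,R_*]$ the function $\eta$ is bounded, so \eqref{spherical} gives $|(rJ)'|\le Ce$ and $H''\ge e-CH$. Poincar\'e's inequality gives $\int_r^{R_*}H\le(R_*-r)^2\int_r^{R_*}e$. For $r<R_*$ close to $R_*$ we conclude that
\[
-H'(r)=\int_r^{R_*}H''\ge\frac12\int_r^{R_*}e\ge c|J(r)| ,
\]
and \eqref{ode} becomes $y'\ge-C(1+|y|)$. Choose $r_0$ in this range with $H(r_0)>0$. By Gr\"onwall's inequality, $y$ is bounded below between $r_0$ and the next zero of $H$. So is $\log H$, which is absurd.
\end{proof}

\subsection{Decay of pressure and divergence}

\begin{prop}\label{prop decay}
Let $W=(q,u)$. For every $\Phi\in L^2(\Om)\times\HH^\perp$, the function $h_\eps(t)=\int_\Om W(t)\cdot\Phi\dd x$ tends to $0$ in $L^2(0,T)$.
\end{prop}

\begin{proof}
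In Steps 1--3 the time $t\in[0,T)$ is fixed.

\smallskip\noindent\textbf{Step 1: The frozen operator.}
Write $a^0=a(0,S^0(t))$, $\varrho=\rho(0,S^0(t))$, and
\[
B=\operatorname{diag}(a^0,\varrho I_3),\qquad L(\psi,v)=(\nab\cdot v,\nab\psi),\qquad \GG=B^{-1}L .
\]
The domain of $\GG$ is $H^1(\Om)\times\{v\in L^2:\nab\cdot v\in L^2,\ v_3|_\Sigma=0\}$. On these two spaces the gradient and minus the divergence are adjoint to each other. So $\GG$ is skew-adjoint for the inner product $\langle W_1,W_2\rangle=\int_\Om BW_1\cdot\overline{W_2}\dd x$. Its kernel is $\{0\}\times\HH$.

Suppose that $\GG(\psi,v)=i\lambda(\psi,v)$ with $\lambda\in\R\setminus\{0\}$. Then $\nab\psi=i\lambda\varrho v$, and
\[
\int_\Om\varrho^{-1}\nab\psi\cdot\nab\chi\dd x=\lambda^2\int_\Om a^0\psi\chi\dd x\qquad\text{for all }\chi\in H^1(\Om).
\]
Extend $\psi$, $\varrho$ and $a^0$ evenly across $\Sigma$. The coefficients remain Lipschitz, and $\psi\in H^1(\R^3)$ solves
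\[
\Delta\psi+\lambda^2a^0\varrho\,\psi=\nab\log\varrho\cdot\nab\psi\qquad\text{in }\R^3 .
\]
In particular $\psi\in H^2(\R^3)$. By \eqref{S limit}, Lemma \ref{lem eigen} applies to its real and imaginary parts with $k^2=\lambda^2a(0,0)\rho(0,0)$. Hence $\psi=0$ and $v=0$.

The vector $\phi=B^{-1}\Phi$ is orthogonal to $\ker\GG$. As $\GG$ has no other eigenvalue, the spectral measure $\mu$ of $\phi$, defined by $\langle e^{s\GG}\phi,\phi\rangle=\int e^{is\lambda}\dd\mu(\lambda)$, has no atoms.

\smallskip\noindent\textbf{Step 2: Freezing.}
By \eqref{system} and \eqref{uniform},
\[
\operatorname{diag}(a,\rho I_3)\,\eps\p_tW+LW=O(\eps),\qquad \eps\p_tW=O(1)\qquad\text{in }L^\infty_TL^2 .
\]
Fix $K>0$. By \eqref{S limit} and the time continuity of $S^0$, the matrix $\operatorname{diag}(a,\rho I_3)-B$ tends to $0$ uniformly on $[t,t+K\eps]\times\Om$. Therefore $(\p_s+\GG)[W(t+\eps s)]\to0$ in $L^2$, uniformly for $0\le s\le K$. With $\phi_s=e^{s\GG}\phi$, Duhamel's formula gives
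\begin{equation}\label{frozen}
h_\eps(t+\eps s)=\langle W(t+\eps s),\phi\rangle=\langle W(t),\phi_s\rangle+o(1)\qquad\text{uniformly for }0\le s\le K .
\end{equation}

\smallskip\noindent\textbf{Step 3: Averaging.}
Let $Q_K=\frac1K\int_0^K\langle\cdot,\phi_s\rangle\phi_s\dd s$. Its operator norm is at most its Hilbert--Schmidt norm, so
\[
\|Q_K\|^2\le\frac1{K^2}\int_0^K\!\!\int_0^K|\langle\phi_s,\phi_{s'}\rangle|^2\dd s\dd s'
=\iint\Big|\frac1K\int_0^Ke^{is(\lambda-\lambda')}\dd s\Big|^2\dd\mu(\lambda)\dd\mu(\lambda').
\]
As $K\to\infty$, the right-hand side tends to $(\mu\otimes\mu)\{\lambda=\lambda'\}=0$. By \eqref{frozen},
\[
\Gamma_K(t):=\limsup_{\eps\to0}\frac1K\int_0^K|h_\eps(t+\eps s)|^2\dd s
=\limsup_{\eps\to0}\langle Q_KW(t),W(t)\rangle\le C\|Q_K\| .
\]
Thus $\Gamma_K(t)\to0$ as $K\to\infty$, for every $t\in[0,T)$.

\smallskip\noindent\textbf{Step 4: Integration in time.}
Extend $h_\eps$ by zero for $t>T$. These functions are uniformly bounded, so
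\[
\int_0^T|h_\eps|^2\dd t\le CK\eps+\int_0^T\frac1K\int_0^K|h_\eps(t+\eps s)|^2\dd s\dd t .
\]
The reverse Fatou lemma gives $\limsup_{\eps\to0}\int_0^T|h_\eps|^2\dd t\le\int_0^T\Gamma_K\dd t$. By dominated convergence the last integral tends to $0$ as $K\to\infty$.
\end{proof}

\subsection{Passage to the incompressible system}

We now finish the proof of Theorem \ref{thm limit}.

\paragraph*{Strong convergence.}
The map $v\mapsto\PP(\varrho(t)v)$ is uniformly coercive on $\HH$, and is Lipschitz in $t$ in operator norm. Hence
\begin{equation}\label{u0}
u^0(t)\in\HH,\qquad \PP(\varrho(t)u^0(t))=m^0(t)
\end{equation}
defines a unique function $u^0$, which is Lipschitz in time with values in $L^2$. Since $m^0(0)=\PP(\varrho(0)u_0^0)$, condition \eqref{u0} at $t=0$ is equivalent to \eqref{w0}. Thus $u^0(0)=w_0$.

Apply Proposition \ref{prop decay} to a countable dense set of $\Phi$. Along a further subsequence, for almost every $t$, we have $q(t)\rightharpoonup0$ and $(1-\PP)u(t)\rightharpoonup0$ in $L^2$. For such $t$, every weak cluster point of $u(t)$ satisfies \eqref{u0}, by \eqref{slow limit} and \eqref{S limit}. So $(q,u)(t)\rightharpoonup(0,u^0(t))$ in $H^3$. Rellich's theorem and dominated convergence give
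\[
(q,u)\to(0,u^0)\quad\text{in }L^2_TH^{3-\delta}_\loc .
\]
The weak-* convergence follows from this, \eqref{slow limit} and \eqref{uniform}. Since $u^0$ is continuous in $L^2$, its $H^3$ bound holds for every $t$. In particular $w_0\in H^3$.

We can now pass to the limit in the equations for $F_j$ and $S$, in the constraints, and in \eqref{m}. The limit of \eqref{m} says that $\varrho\big(\sum_jX_j^0F_j^0-D_t^0u^0\big)$ belongs to $\HH^\perp$, so it is a gradient $\nab\pi$. This proves \eqref{limit system}.

\paragraph*{Regularity of the limit.}
By interpolation, $(u^0,F_j^0,S^0)\in C_TH^s$ for every $s<3$. The vector $\Theta^0=(S^0,X_j^0S^0)$ is transported by $u^0$, and $\Theta^0(0)\in H^3$ because $E(0)\le M$. Lemma \ref{lem linear}(ii) gives $\Theta^0\in C_TH^3$. The computation \eqref{weighted}--\eqref{vorticity} applies to \eqref{limit system}, with right-hand sides in $L^\infty_TH^2\cap C_TH^1$. By the same lemma, $\nab\times(\varrho u^0)$ and $\nab\times(\varrho F_j^0)$ lie in $C_TH^2$. So do $\nab\times u^0$, $\nab\times F_j^0$ and $\nab\cdot F_j^0=-b(0,S^0)X_j^0S^0$. Lemma \ref{lem divcurl} now yields $(u^0,F_j^0)\in C_TH^3$.

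For the pressure, put $v=\p_tu^0\in\HH$ and $f=\sum_jX_j^0F_j^0-u^0\cdot\nab u^0\in C_TH^2$, so that $\nab\pi=\varrho(f-v)$. From $\PP(\varrho v)=\PP(\varrho f)$ we get $v\in C_TL^2$. Moreover,
\[
\nab\times v=\nab\times f+\nab\log\varrho\times(f-v).
\]
Two applications of Lemma \ref{lem divcurl} give $v\in C_TH^1$ and then $v\in C_TH^2$. Hence $\nab\pi\in C_TH^2$.

\paragraph*{Uniqueness.}
Take two solutions of \eqref{limit system} in the class of Theorem \ref{thm limit} with the same data, and denote their differences by hats. The first derivatives of $(u^0,F_j^0,S^0)$ in $(t,x)$ are bounded for both. Using the coefficients of one of them, we see that
\[
\varrho D_t^0\hat u-\varrho\sum_jX_j^0\hat F_j+\nab\hat\pi,\qquad D_t^0\hat F_j-X_j^0\hat u,\qquad D_t^0\hat S
\]
are bounded pointwise by $C|(\hat u,\hat F,\hat S)|$. Pair these expressions with $\hat u$, $\varrho\hat F_j$ and $\varrho\hat S$. The pressure drops out because $\hat u\in\HH$, and the terms with $X_j^0$ cancel by the constraints. Thus
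\[
\ddt\int_\Om\varrho|(\hat u,\hat F,\hat S)|^2\dd x\le C\int_\Om\varrho|(\hat u,\hat F,\hat S)|^2\dd x,
\]
and the two solutions coincide. Every sequence $\eps\to0$ therefore has a subsequence with the same limit. So the whole family converges, and Theorem \ref{thm limit} is proved.

\appendix
\section{Preliminary lemmas}\label{sect lemmas}

The first lemma is the classical local theory for a fixed Mach number. The construction is carried out in \cite{Schochet86} for the Euler equations and in \cite[Appendix A]{WZmhd} for ideal MHD. Its application to \eqref{system} is the starting point of \cite{WZ} as well, and we do not reprove it.

\begin{lem}[Local theory for fixed $\eps$]\label{lem local}
Fix $\eps>0$. For admissible data, \eqref{system} has a unique maximal solution $(U,S)\in\bigcap_{k=0}^3C^k([0,T_\eps);H^{3-k}(\Om))$, with $T_\eps>0$. If $T_\eps<\infty$, then $\|(U,S)\|_{3,\eps}$ is unbounded on $[0,T_\eps)$.
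\end{lem}

\begin{lem}[Div-curl estimate]\label{lem divcurl}
Let $s\ge1$ be an integer. If $v\in L^2(\Om)^3$, $\nab\cdot v$ and $\nab\times v$ lie in $H^{s-1}(\Om)$, and $v_3|_\Sigma=0$, then $v\in H^s(\Om)$ and
\[
\|v\|_s\le C\big(\|v\|_0+\|\nab\cdot v\|_{s-1}+\|\nab\times v\|_{s-1}\big).
\]
\end{lem}

\begin{proof}
Extend $v_1,v_2$ evenly and $v_3$ oddly. The divergence and the curl of the extension lie in $L^2(\R^3)$, so Plancherel's theorem gives the case $s=1$. For larger $s$, apply the induction hypothesis to difference quotients in $x_1$ and $x_2$, and express $\p_3v$ through $\p_1v$, $\p_2v$, $\nab\cdot v$ and $\nab\times v$.
\end{proof}

\begin{lem}[Linear symmetric systems]\label{lem linear}
Let $\mathcal O$ be $\R^3$ or $\Om$. Let $B_0,\dots,B_3\in L^\infty([0,T];W^{1,\infty}(\mathcal O))$ be symmetric matrices, with $B_0$ uniformly positive definite and Lipschitz in $t$. If $\mathcal O=\Om$, assume that $B_3|_\Sigma=0$. Suppose that $W\in C([0,T];L^2(\mathcal O))$ and $f=B_0\p_tW+\sum_iB_i\p_iW\in L^1([0,T];L^2(\mathcal O))$.
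\begin{itemize}
\item[(i)] The energy is absolutely continuous in time, and
\begin{equation}\label{identity}
\ddt\int_{\mathcal O}B_0W\cdot W\dd x=\int_{\mathcal O}\Big(\big(\p_tB_0+\textstyle\sum_i\p_iB_i\big)W+2f\Big)\cdot W\dd x .
\end{equation}
\item[(ii)] Let $B_0$ be the identity, and let each $B_i$ be a constant plus an element of $L^\infty_TH^3\cap C_TH^2$. If $s\in\{2,3\}$, $W(0)\in H^s$ and $f\in L^\infty_TH^s\cap C_TH^{s-1}$, then $W\in C_TH^s$.
\end{itemize}
\end{lem}

\begin{proof}
In $\R^3$ these are the standard results of Friedrichs \cite{Friedrichs} and Kato \cite{Kato75}. For $\mathcal O=\Om$, extend the coefficients to $\R^3$. Since $B_3=O(|x_3|)$, the extension of $W$ by zero solves the system in $\R^3$ with $f$ extended by zero. This gives (i). For (ii), take Sobolev extensions of $W(0)$ and $f$ and solve the system in $\R^3$. By (i), the restriction of that solution to $\Om$ equals $W$.
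\end{proof}

The last lemma justifies the top-order identity in Lemma \ref{lem tangential}. It is applied there to $W=Z^IU$ with $|I|=2$. For this $W$, both $\LL W$ and $\pe\LL W$ are of the form $\RR$, so the hypotheses hold.

\begin{lem}\label{lem top}
Let $\LL$ and $Z$ be as in \eqref{L} and \eqref{fields}. Suppose that $W\in C_TH^1$, $\p_tW\in C_TL^2$, $\LL W\in H^1((0,T)\times\Om)$, and that the four vector components of $W$ are tangent to $\Sigma$. Then $ZW$ satisfies the identity \eqref{identity} for $\LL$ on $\Om$.
\end{lem}

\begin{proof}
Reflect across $\Sigma$, extending the third components of all vectors oddly and everything else evenly. The operators $\LL$ and $Z$ respect these parities. The odd quantities vanish on $\Sigma$, so the extended coefficients are Lipschitz and the extended $W$ lies in $H^1((0,T)\times\R^3)$. By density,
\[
\LL ZW=Z\LL W+[\LL,Z]W
\]
in the sense of distributions on $(0,T)\times\R^3$. The function $\LL W$ is $H^1$ on each side of $\Sigma$. Its jump does not contribute to $Z\LL W$, since the coefficient of $\p_3$ in $Z$ vanishes on $\Sigma$. Hence $\LL ZW\in L^2((0,T)\times\R^3)$. Apply Lemma \ref{lem linear}(i) in $\R^3$ and divide by two.
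\end{proof}

\end{document}
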